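\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}

\title{A short proof of quasiconvergence for parabolic equations on the
real line with distinct limits at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a bounded solution of $u_t=u_{xx}+f(u)$ on $\R$, with $f$ locally
Lipschitz. Pauthier and Pol\'a\v{c}ik proved that if the initial value has
different limits at $\pm\infty$, then every limit profile of $u$ is a constant
steady state, a ground state, or a standing wave. We give a short proof of this
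theorem. It needs no case analysis of the shape of $u$ and rests on a single
zero-number comparison with periodic steady states.
\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem
\begin{align}
 u_t=u_{xx}+f(u), &\qquad x\in\R,\ t>0, \label{eq}\\
 u(x,0)=u_0(x), &\qquad x\in\R, \label{ic}
\end{align}
with $f:\R\to\R$ locally Lipschitz and $u_0$ bounded and continuous. A bounded
solution $u$ exists for all $t>0$. Its behavior on bounded spatial intervals
at large times is recorded by the set of its \emph{limit profiles},
\[
 \om(u):=\{\vp:\ u(\cdot,t_n)\to\vp\text{ in }L^\infty_{loc}(\R)
 \text{ for some }t_n\to\infty\}.
\]
One calls $u$ \emph{quasiconvergent} if every limit profile is a steady state,
and \emph{convergent} if there is only one limit profile.

On a bounded interval with the usual boundary conditions, all bounded solutions
converge \cite{ChenMatano,Matano,Zelenyak}. On the line, $\om(u)$ always
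contains a steady state \cite{GS}, but it can contain nonstationary profiles
too, even if $u_0(\pm\infty)=0$ \cite{P-examples,P-threshold}. Positive results
therefore require assumptions on the data. When $f(0)=0$, bounded solutions
with $u_0\ge0$ converge if $u_0$ has compact support \cite{DuMatano}, and are
quasiconvergent if $u_0(\pm\infty)=0$ \cite{MP}. Front-like data, which lie
between two zeros of $f$ and tend to them at $\pm\infty$, also give
quasiconvergent solutions \cite{P-terraces}. Pauthier and Pol\'a\v{c}ik
\cite{PP1} showed that it is enough for $u_0$ to have two different limits.
They went on to treat equal limits, under further hypotheses, in
\cite{PP2,PP3}.

To state their theorem, recall that the steady states of \eqref{eq} are the
solutions of
\begin{equation}\label{steady}
 \psi''+f(\psi)=0,\qquad x\in\R.
\end{equation}
Such a solution is a \emph{ground state} if the planar orbit of $(\psi,\psi')$
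is homoclinic, and a \emph{standing wave} if this orbit is heteroclinic.

\begin{theorem}[{\cite[Theorem 1.1]{PP1}}]\label{main}
Let $f$ be locally Lipschitz, and let $u_0\in C(\R)$ have finite limits
$u_0(-\infty)\ne u_0(+\infty)$. If the solution $u$ of \eqref{eq}, \eqref{ic}
is bounded, then it is quasiconvergent. Moreover, each $\vp\in\om(u)$ is a
constant steady state, a ground state, or a standing wave.
\end{theorem}

The only earlier proof known to us is the one in \cite{PP1}. It first shows by
reflection that, for each fixed $\la\in\R$, one has $u_x(\la,t)\ne0$ for all
large $t$. It then splits into three cases, according to whether no critical
point of $u(\cdot,t)$, exactly one, or at least two stay bounded as
$t\to\infty$. Each case has its own argument, and the second takes a long chain
of lemmas.

We keep the reflection step and replace the three cases by one observation.
Let $\psi$ be a periodic steady state and let $a<b$ be critical points of
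$\psi$. At $a$ and $b$, the $x$-derivative of $u-\psi$ equals $u_x$, so it is
eventually nonzero. Zeros of $u-\psi$ may still enter and leave $[a,b]$. But if
$u-\psi$ is continued outside $[a,b]$ by its tangent lines, the total number of
zeros is nonincreasing. Hence $u$ eventually stops being tangent to $\psi$ in
$[a,b]$. On the other hand, Sard's theorem shows that a nonstationary limit
profile would produce tangencies with some periodic steady state at arbitrarily
large times.

\begin{remark}[Sources of the ideas]
The reflection step (Lemma \ref{reflection}) and its use to exclude periodic
limit profiles are taken from \cite{PP1}; the reflection method appears earlier
in \cite{ChenMatano}. Comparison with periodic steady states is a main tool of
\cite{MP,P-terraces,PP1}. In particular, the first case in \cite{PP1} counts
zeros between two extrema of $\psi$, using the monotonicity of $u$ on the whole
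interval. Counting intersections after continuing curves by straight lines is
the idea behind the extended intersection number of \cite{GMSW}, used there for
a free boundary problem (see also \cite{Zhang}, and \cite{Lou} for the zero
number under other boundary conditions). Step 2 in the proof of Proposition
\ref{stationary} is an elementary special case of the persistence of multiple
zeros \cite[Lemma 2.6]{DuMatano}. Our contribution is to notice that the sign
of $u_x$ at two critical points of $\psi$ is all the comparison needs, and to
deduce the theorem from this.
\end{remark}

Section \ref{prelim} contains the preliminaries, including the tangent-line
lemma, and Section \ref{proof} the proof of Theorem \ref{main}. We use without
proof only standard parabolic theory, the classical zero-number theorem (Lemma
\ref{sturm}), and Sard's theorem in one variable. Subsection \ref{complement},
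which the theorem does not depend on, recovers the finer description of
$\om(u)$ in \cite[Remark 1.2(ii)]{PP1}.

The statement of Theorem \ref{main} involves $f$ only on $[\inf u,\sup u]$.
After changing $f$ outside this interval, we may and do assume that
\begin{equation}\label{modif}
 f\text{ is globally Lipschitz and }f(s)=s\text{ for all large }|s|.
\end{equation}

\section{Preliminaries}\label{prelim}

\subsection{Steady states and their energies}

Put
\[
 F(s):=\int_0^sf(r)\,dr,\qquad H(p,q):=\frac{q^2}2+F(p),\qquad
 \cC:=\{F(s):f(s)=0\}.
\]
Thus $\cC$ is the set of critical values of the $C^1$ function $F$. By Sard's
theorem it has measure zero, and so
\begin{equation}\label{sard}
 \cC\text{ contains no interval of positive length.}
\end{equation}
The energy $H(\psi,\psi')$ is constant along each solution of \eqref{steady}.
By \eqref{modif}, all these solutions are therefore global and bounded.

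\begin{lemma}\label{ode}
A solution $\psi$ of \eqref{steady} is periodic (possibly constant), a ground
state, or a standing wave. If its energy is not in $\cC$, then $\psi$ is
periodic and nonconstant.
\end{lemma}

\begin{proof}
By uniqueness, $\psi$ is even about each of its critical points. If it has two
of them, it is periodic. Otherwise $\psi$ is monotone near $\pm\infty$, so
$(\psi,\psi')$ tends to equilibria $(\psi(\pm\infty),0)$. The two limits are
equal if $\psi$ has one critical point, and different if it has none. This
gives a ground state or a standing wave. In these two cases, and for constant
$\psi$, the energy is $F(\psi(+\infty))\in\cC$.
\end{proof}

\subsection{Limit profiles and entire solutions}\label{limits}

Let $u$ be a bounded solution of \eqref{eq}. Parabolic estimates show that $u$,
$u_x$, $u_{xx}$, $u_t$ are bounded and uniformly H\"older continuous on
$\R\times[1,\infty)$. Hence every sequence of times tending to infinity has a
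subsequence $t_n$ such that
\begin{equation}\label{entire}
 u(\cdot,\cdot+t_n)\to U\quad\text{in }C^{2,1}_{loc}(\R^2),
\end{equation}
where $U$ is a classical solution of $U_t=U_{xx}+f(U)$ on $\R^2$. Each
$\vp\in\om(u)$ is $U(\cdot,0)$ for some such $U$.

\subsection{Zero number}

The difference of two bounded solutions of \eqref{eq} satisfies an equation
\begin{equation}\label{lin}
 v_t=v_{xx}+c(x,t)v,\qquad x\in\R,\ t\in(s,T),
\end{equation}
with $c$ bounded and measurable. Let $z_I(w)$ be the number of zeros of a
function $w$ in an interval $I$, and let $z:=z_\R$. A zero of $w$ is
\emph{multiple} if $w'$ also vanishes there. We quote the Sturm-type theorem of
\cite{Angenent,Chen} (for the whole line see also \cite{DuMatano}).

\begin{lemma}\label{sturm}
Let $v\not\equiv0$ be a bounded solution of \eqref{lin}. Let $I$ be either
$\R$, or a bounded open interval at whose endpoints $v(\cdot,t)\ne0$ for all
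$t\in(s,T)$. Then:
\begin{itemize}
\item[\rm(i)] for every $t\in(s,T)$, the zeros of $v(\cdot,t)$ are isolated;
\item[\rm(ii)] $t\mapsto z_I(v(\cdot,t))$ is nonincreasing on $(s,T)$;
\item[\rm(iii)] if $s<t_1<t_0<t_2<T$, $z_I(v(\cdot,t_1))<\infty$, and
$v(\cdot,t_0)$ has a multiple zero in $I$, then
$z_I(v(\cdot,t_2))<z_I(v(\cdot,t_1))$.
\end{itemize}
\end{lemma}

In particular, if $T=\infty$ and $z_I(v(\cdot,t))$ is finite at some time, then
it is eventually constant, and $v(\cdot,t)$ has no multiple zero in $I$ for
large $t$. The next lemma shows that this last conclusion also holds when it is
$v_x$, rather than $v$, that does not vanish at the endpoints.

\begin{lemma}\label{tangent}
Let $v$ be a bounded classical solution of \eqref{lin} with $T=\infty$. Suppose
that for some real $a<b$,
\[
 v_x(a,t)\ne0\quad\text{and}\quad v_x(b,t)\ne0\qquad(t>s).
\]
Then $v(\cdot,t)$ has no multiple zero in $[a,b]$ for all large $t$.
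\end{lemma}

\begin{proof}
Define
\[
 \tilde v(x,t):=\begin{cases}
 v(a,t)+v_x(a,t)(x-a),&x<a,\\
 v(x,t),&a\le x\le b,\\
 v(b,t)+v_x(b,t)(x-b),&x>b,
 \end{cases}
 \qquad N(t):=z(\tilde v(\cdot,t)).
\]
Fix $t_0>s$. Choose $a<a'<b'<b$, with $a'$ close to $a$ and $b'$ close to $b$,
such that at $t=t_0$
\begin{equation}\label{collar}
 v_x(\cdot,t)\ne0\ \text{ on }[a,a']\cup[b',b],\qquad
 v(a',t)\ne0,\qquad v(b',t)\ne0.
\end{equation}
By continuity, \eqref{collar} holds for all $t$ in an open interval containing
$t_0$. For such $t$, the function $\tilde v(\cdot,t)$ is strictly monotone and
unbounded on $(-\infty,a']$. It has one zero there if $v(a',t)v_x(a',t)>0$, and
none otherwise. By \eqref{collar}, the sign of this product does not depend on
$t$. In the same way, the number of zeros in $[b',\infty)$ does not depend on
$t$. Hence
\[
 N(t)=z_{(a',b')}(v(\cdot,t))+\text{const}\qquad\text{for $t$ near $t_0$.}
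\]
By Lemma \ref{sturm} with $I=(a',b')$, $N$ is finite and nonincreasing near
$t_0$. Any multiple zero of $v(\cdot,t_0)$ in $[a,b]$ lies in $(a',b')$, so if
there is one, $N$ is not constant in any neighborhood of $t_0$.

As $t_0$ was arbitrary, $N$ is nonincreasing on $(s,\infty)$. Its values are
nonnegative integers, so it is eventually constant, and the lemma follows.
\end{proof}

\section{Proof of the main result}\label{proof}

From now on, $u$ is a bounded solution as in Theorem \ref{main}.

\subsection{Reflection and comparison with periodic steady states}

For $\la\in\R$ and a function $w$ of $x$, write
$V_\la w(x):=w(2\la-x)-w(x)$. Since \eqref{eq} is invariant under reflections,
$V_\la u$ is a bounded solution of an equation \eqref{lin} on
$\R\times(0,\infty)$.

\begin{lemma}\label{reflection}
For each $\la\in\R$, the number $z(V_\la u(\cdot,t))$ stays bounded as
$t\to\infty$, and $u_x(\la,t)\ne0$ for all large $t$.
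\end{lemma}

\begin{proof}
Let $M:=\sup|f(u)|$ and let $S(t)$ be the heat semigroup. Duhamel's formula
gives $|u(\cdot,t)-S(t)u_0|\le Mt$. By dominated convergence, $S(t)u_0$ has the
same limits at $\pm\infty$ as $u_0$. So, for small $t>0$,
\[
 \liminf_{|x|\to\infty}|V_\la u(x,t)|\ge|u_0(+\infty)-u_0(-\infty)|-2Mt>0.
\]
For such $t$ the zeros of $V_\la u(\cdot,t)$ form a compact set, which is
finite by Lemma \ref{sturm}(i). By parts (ii) and (iii) of that lemma,
$z(V_\la u(\cdot,t))$ stays bounded and all zeros are eventually simple. One of
these zeros is $x=\la$, where $\partial_xV_\la u=-2u_x(\la,t)$.
\end{proof}

\begin{lemma}\label{notangency}
Let $\psi$ be a periodic (possibly constant) solution of \eqref{steady} and let
$J$ be a bounded interval. Then $u(\cdot,t)-\psi$ has no multiple zero in $J$
for all large $t$.
\end{lemma}

\begin{proof}
Take critical points $a<b$ of $\psi$ with $J\subset[a,b]$, and put $v:=u-\psi$.
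By Lemma \ref{reflection}, $v_x(a,t)=u_x(a,t)\ne0$ and
$v_x(b,t)=u_x(b,t)\ne0$ for large $t$. Now apply Lemma \ref{tangent}.
\end{proof}

\subsection{The limit profiles are steady states}

\begin{prop}\label{stationary}
If $U$ is as in \eqref{entire}, then $U_t\equiv0$.
\end{prop}

\begin{proof}
Suppose that $U_t\ne0$ throughout some open disc $D\subset\R^2$.

\emph{Step 1: $U$ is tangent to a periodic steady state at a point of $D$.}
The continuous function $h:=H(U,U_x)$ is not constant on $D$. Indeed, if it
were, then $0=h_x=U_xU_t$ would give $U_x\equiv0$ on $D$. Then $h=F(U)$ and
$U_t=f(U)$ on $D$, so $h_t=U_t^2\ne0$, which is absurd.

By \eqref{sard}, there is thus $(x_0,t_0)\in D$ with $h(x_0,t_0)\notin\cC$. Let
$\psi$ solve \eqref{steady} with $\psi(x_0)=U(x_0,t_0)$ and
$\psi'(x_0)=U_x(x_0,t_0)$. By Lemma \ref{ode}, $\psi$ is periodic. The function
$W:=U-\psi$ satisfies
\[
 W=W_x=0,\qquad W_{xx}=U_{xx}+f(U)=U_t=W_t\ne0\qquad\text{at }(x_0,t_0).
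\]

\emph{Step 2: the tangency is inherited by $u$.}
By \eqref{entire}, the functions $w_n(x,t):=u(x,t+t_n)-\psi(x)$ converge to $W$
locally uniformly. Changing the signs of $W$ and $w_n$ if necessary, we may
assume that $W_t(x_0,t_0)>0$. Choose $\delta>0$ such that $W_t>0$ and
$W_{xx}>0$ on $J\times[t_0-\delta,t_0+\delta]$, where
$J:=[x_0-\delta,x_0+\delta]$. By convexity, $W(\cdot,t_0)>0$ on
$J\setminus\{x_0\}$. Hence, for a small $\e\in(0,\delta)$,
\begin{gather*}
 \min_JW(\cdot,t_0-\e)<0<\min_JW(\cdot,t_0+\e),\\
 W(x_0\pm\delta,t)>0\qquad(|t-t_0|\le\e).
\end{gather*}
For all large $n$, the same strict inequalities hold for $w_n$. By the first
line, the continuous function $t\mapsto\min_Jw_n(\cdot,t)$ vanishes at some
$s_n\in(t_0-\e,t_0+\e)$. By the second, this minimum is attained in the
interior of $J$. Thus $u(\cdot,t_n+s_n)-\psi$ has a multiple zero in $J$. Since
$t_n+s_n\to\infty$, this contradicts Lemma \ref{notangency}.
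\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vp\in\om(u)$, say $u(\cdot,t_n)\to\vp$ with $t_n\to\infty$. By Subsection
\ref{limits} and Proposition \ref{stationary}, $\vp$ is a steady state. In view
of Lemma \ref{ode}, it remains to show that $\vp$ is not a nonconstant periodic
function. If it is, choose $\la$ with $\vp'(\la)\ne0$. Then $V_\la\vp$ is
periodic and changes sign at $\la$, so it changes sign infinitely many times.
Therefore $z(V_\la u(\cdot,t_n))\to\infty$, contrary to Lemma \ref{reflection}.
\end{proof}

\begin{remark}
As was observed in \cite{PP1} for the original proof, the hypothesis on the
limits of $u_0$ serves only to make $z(V_\la u(\cdot,t))$ finite at some time.
Here this is needed only for large $|\la|$. Indeed, the points $a$, $b$ in the
proof of Lemma \ref{notangency}, and the point $\la$ in the last proof, can be
chosen arbitrarily far from the origin.
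\end{remark}

\subsection{A complement: monotonicity or convergence}\label{complement}

The same lemmas give the additional information obtained in \cite{PP1}. It is
stated in terms of the following property:
\begin{itemize}
\item[(M)] for each $k>0$, $u_x(\cdot,t)$ has no zero in $(-k,k)$ once $t$ is
large enough.
\end{itemize}

\begin{prop}
If {\rm(M)} holds, each $\vp\in\om(u)$ is a constant steady state or a standing
wave. If {\rm(M)} fails, $u$ converges to a constant steady state or a ground
state.
\end{prop}

\begin{proof}
Under (M) all limit profiles are monotone, so none is a ground state.

Let (M) fail for some $k$. The function $u_x$ is a bounded strong solution of
an equation \eqref{lin} for $t>1$, and Lemma \ref{sturm} is valid for such
solutions \cite{Chen}. Also, $u_x(\pm k,t)\ne0$ for large $t$ by Lemma
\ref{reflection}. Hence, for large $t$, the zeros of $u_x(\cdot,t)$ in $(-k,k)$
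are simple and their number is a positive constant. The smallest of them,
$\eta(t)$, depends continuously on $t$. By Lemma \ref{reflection}, $\eta$ takes
no value at arbitrarily large times, so it has a limit $\la$. Put
$m(t):=u(\eta(t),t)$. If $t_n\to\infty$ and $u(\cdot,t_n)\to\vp$, then
\begin{equation}\label{data}
 \vp(\la)=\lim_{n\to\infty}m(t_n),\qquad\vp'(\la)=0.
\end{equation}

Suppose that the interval $K:=(\liminf_{t\to\infty}m,\limsup_{t\to\infty}m)$ is
nonempty. Each $r\in K$ equals $m(t)$ at arbitrarily large times $t$, and at
those times $\eta(t)$ is a multiple zero of $u(\cdot,t)-r$. By Lemma
\ref{notangency}, the constant $r$ is not a steady state. Thus $f\ne0$ on $K$,
and \eqref{sard} yields $r\in K$ with $F(r)\notin\cC$. By \eqref{data}, some
$\vp\in\om(u)$ has $\vp(\la)=r$ and $\vp'(\la)=0$. This steady state is
periodic and nonconstant by Lemma \ref{ode}, which Theorem \ref{main} excludes.

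So $m$ converges. By \eqref{data}, all elements of $\om(u)$ solve
\eqref{steady} with the same Cauchy data, and hence they coincide. The limit
has a critical point, so it is not a standing wave.
\end{proof}

\end{document}
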